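# Isolas of localised states on the bistable square lattice at every coupling strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study square-symmetric localised states of the discrete cubic–quintic Allen–Cahn equation in two dimensions. Numerical continuation has suggested that many of them lie on isolas. We prove that for every positive coupling strength there are infinitely many isolas containing stable single-patch states. More precisely, at each coupling either all large, nearly diamond-shaped monotone patches or all large, nearly square ones lie on isolas. The proof uses comparison arguments and needs no weak-coupling, genericity or computer-assisted hypothesis.

## 1. Introduction

A bistable medium on a lattice supports stationary patches of one phase inside the other, because the lattice pins their edges. As a parameter varies, these localised states may follow unbounded snaking curves or bounded branches called isolas. A standard model is

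$$\dot u=F(u):=C\Delta u+f(u),\qquad f(u)=\mu u+2u^3-u^5, \tag{1}$$

where $\Delta$ is the five-point Laplacian, $C>0$ and $-1<\mu<0$.

Taylor and Dawes [1] computed square-symmetric isolas of (1) containing stable states, and saw them join and leave the snake as $C$ grows. They suggested that isolas are generic in two dimensions. Bramburger and Sandstede [2] proved that a bounded part of the planar snake persists for small $C$, away from certain exceptional folds. Their results on planar isolas are numerical. Snakes and isolas on chains are treated rigorously in [3,4], and stability in [5]. Numerical and formal planar results appear in [6,7], and [8] is a survey. The rigorous results on planar branches that we know of all require weak coupling.

Here we prove that isolas exist at every coupling. Consider a large diamond with slightly blunted tips.

- Its long sides keep $\mu$ essentially below the pinning limit of a diagonal front. If that limit does not exceed the one for an axis front, an axis front is a barrier which the tips cannot cross.
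- Its tips keep $\mu$ above a value at which a finitely supported subsolution exists. Placed on a side, this subsolution is a barrier which the side cannot cross.

Each feature therefore traps the other. If the pinning limits are ordered the other way, squares replace diamonds.

Section 2 collects facts about one-dimensional fronts. Section 3 states and proves the planar theorems, and Section 4 summarises them.

## 2. One-dimensional lattices

### 2.1. Comparison principles

The nonnegative zeros of $f$ are $0<u_-<u_+$, with $u_\pm^2=1\pm\sqrt{1+\mu}$. Let $\alpha\in(0,u_-)$ and $\beta\in(u_-,u_+)$ be its positive critical points. Then $\beta\ge1$, and $f$ is strictly decreasing on $[-\alpha,\alpha]$ and on $[\beta,\infty)$.

A *subsolution* has $F\ge0$ and a *supersolution* has $F\le0$. Nonnegative subsolutions remain subsolutions as $\mu$ increases, and nonnegative supersolutions remain supersolutions as it decreases. For a bounded subsolution $v$ and supersolution $w$, in either dimension, we have:

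**(I)** If $v\le w$ with equality at one site, then $v\equiv w$.

**(II)** If $w\ge-\alpha$, and at each site $v\le w$ or $v\le\alpha$ or $w\ge\beta$, then $v\le w$ everywhere.

The first is the strong maximum principle. For the second (compare [9]), suppose $\sup(v-w)>0$. At sites where the supremum is almost attained, $C\Delta(v-w)\ge f(w)-f(v)$ is bounded below by a positive constant, which is impossible. In particular, bounded subsolutions lie below $u_+$.

### 2.2. Fronts and pinning

For $D>0$ put $G(v)_n=D(v_{n+1}+v_{n-1}-2v_n)+f(v_n)$. A *front* is a nonconstant, nonincreasing solution of $G(\psi)=0$ with values in $[0,u_+]$. Here we allow $\mu\in[-1,0]$.

A front is neither convex nor concave, so $f(\psi)$ takes both signs. Hence $\mu\in(-1,0)$, and $\psi$ tends exponentially to $u_+$ on the left and to $0$ on the right.

The set $P(D)$ of parameters admitting a front is compact. Indeed, given fronts with $\mu_n\to\mu$, centre them at a level in $(0,1)$ which is not a zero of the limiting $f$. A pointwise limit is then a front. We write $b(D)=\max P(D)$.

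Let $\omega(n)=\exp(-\kappa|n|)$ with $\kappa>0$ small, and let $X$ be the space with norm $\sup|v|/\omega$. The linearisation $L=G'(\psi)$ is Fredholm of index zero on $X$, because $f'(\psi)$ has negative limits.

**Lemma 1.** *Suppose $L\le0$ on $\ell^2$ and $L$ is not invertible on $X$. Then its kernel is spanned by some $e>0$, and there is an analytic curve $\psi_s=\psi+se+O(s^2)$ in $\psi+X$ with*
$$G(\psi_s)=g(s)\,\omega,$$
*where $g$ vanishes at $0$ to a finite order $k\ge2$.*

*Proof.* Zero is the principal eigenvalue, so it is simple and $e>0$. Since $\sum e\omega>0$, the function $\omega$ is not in the range of $L$. The implicit function theorem gives the curve, with $g(0)=g'(0)=0$.

If $g\equiv0$, the unstable manifold of $(u_+,u_+)$ and the stable manifold of $(0,0)$ share an arc, for the polynomial automorphism $(v,w)\mapsto(w,2w-v-f(w)/D)$. Ushiki's theorem [10] excludes this, and we recall the argument. Both complexified manifolds are injective holomorphic immersions of $\mathbb C$ into $\mathbb C^2$. Glue the two copies of $\mathbb C$ wherever their image germs agree. The resulting connected Riemann surface contains $\mathbb C$ as a proper open subset, so it is a sphere by uniformisation. Its map to $\mathbb C^2$ is then constant, a contradiction. ∎

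**Lemma 2.** *For every $D>0$, the set $P(D)$ is nonempty and $b(D)>-3/4$.*

*Proof.* At the Maxwell point $\mu=-3/4$, minimise
$$E(v)=\sum_n \tfrac D2(v_{n+1}-v_n)^2+\tfrac16v_n^2\big(v_n^2-\tfrac32\big)^2$$
over sequences joining $u_+$ to $0$, as in [11]. We may approximate by sequences that are constant near $\pm\infty$. Truncating to $[0,u_+]$ and deleting terms which exceed an earlier term does not increase $E$. So we may minimise over nonincreasing sequences. After centring, Fatou's lemma gives a minimiser $\psi$. It is a front with $L\le0$, and it is strictly decreasing by (I).

For nearby $\mu$, seek solutions in $\psi+(u_+(\mu)-u_+(-3/4))\mathbf 1_{n<0}+X$. If $L$ is invertible, they exist by the implicit function theorem. Otherwise Lemma 1 gives
$$\frac{d}{ds}E(\psi_s)=-g(s)\sum\omega\,\partial_s\psi_s .$$
Minimality and $g\not\equiv0$ force $g$ to change sign at $0$. The corresponding function $g(s,\mu)$ therefore has a zero near $0$ for nearby $\mu$.

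In both cases we obtain a solution uniformly close to $\psi$. Applying (II) to it and its shift shows that it is a front. ∎

## 3. Two-dimensional lattices

### 3.1. Symmetries and main results

Let $\Lambda$ be $\mathbb Z^2$ (site-centred states) or $(\mathbb Z+\frac12)^2$ (bond-centred states). As in [1,2], we follow branches among states with the full symmetry $D_4$ of the square. Let $\mathcal S$ be the set of such equilibria $(\mu,u)\in(-1,0)\times\ell^2(\Lambda)$. An *isola* is a compact connected component of $\mathcal S$.

Fix $C>0$. Axis fronts have $D=C$ and diagonal fronts have $D=2C$. Choose $\gamma\in\{1,2\}$ so that
$$b:=b(\gamma C)\le b':=b((3-\gamma)C).$$
Write a site $z=(x,y)$ in the coordinates
$$(\xi,t)=(x,y)\quad\text{if }\gamma=1,\qquad(\xi,t)=(x+y,x-y)\quad\text{if }\gamma=2.$$
Equilibria depending only on $\xi$ then have $D=\gamma C$, and those depending only on $\xi+t$ have $D=(3-\gamma)C$. The numerical values in [1] indicate $\gamma=2$ at $C=0.1,0.2,0.3$, but we do not need to know which case occurs.

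Put $|z|=\max(|\xi|,|t|)$ and $[z]=(|\xi|+|t|)/2$. We call $u$ *symmetric decreasing* if
$$u(z')\ge u(z)\quad\text{whenever }|z'|\le|z|\text{ and }[z']\le[z].$$
Let $\mathcal S^+\subset\mathcal S$ consist of the positive symmetric decreasing states.

Let $H(u)$ and $h(u)$ be the maxima of $|z|$ and $[z]$ over $\{u\ge\frac12\}$. The difference $H-h\ge0$ measures how much is cut from the corners of $\{|z|\le H\}$. This set is a diamond if $\gamma=2$ and a square if $\gamma=1$.

**Theorem 1.** *Let $C,j,\epsilon>0$ and let $J\subset(-1,0)$ be a compact interval. There is $H_0$ such that every $(\mu,u)\in\mathcal S^+$ with*
$$\mu\in J,\qquad H(u)\ge H_0,\qquad H(u)-h(u)\le j$$
*lies on an isola. This isola is contained in $\mathcal S^+\cap\{\mu<b+\epsilon\}$.*

**Theorem 2.** *Let $C>0$. For almost every $\mu$ in the nonempty interval $(-3/4,b)$, infinitely many distinct isolas pass through states at $\mu$ that are linearly stable in the whole of $\ell^2(\Lambda)$. Each contains a closed curve through that state. For some $c>0$ and all large $N$, at least $cN$ of these isolas have $H\le N$ throughout.*

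*Moreover, for every $n$, all sufficiently large periodic square grids have at least $n$ isolas containing stable states.*

Enlarge $J$ so that its interior contains $P(C)\cup P(2C)$, and reduce $\epsilon$ so that $b+\epsilon\in J$. Fix $\eta\in(0,\frac12)$ with $\eta<\alpha(\mu)$ on $J$.

### 3.2. Shape of the states along a branch

**Lemma 3.** *The set $\mathcal S^+$ is open and closed in $\mathcal S$.*

*Proof.* We use the nodal argument of [12]. For $\mathbf n=(1,0)$ or $(1,1)$, in the original coordinates, put
$$w_{\mathbf n}(z)=u(z)-u(z+\mathbf n),\qquad \Pi_{\mathbf n}=\{(z+\mathbf n/2)\cdot\mathbf n>0\}.$$
A $D_4$-invariant $u$ is symmetric decreasing exactly when $w_{\mathbf n}\ge0$ on $\Pi_{\mathbf n}$ for both $\mathbf n$. Indeed, in the sector $0\le y\le x$, one reaches any site with smaller norms by steps $(-1,0)$, $(0,-1)$ and $(-1,1)$.

Each $w_{\mathbf n}$ is odd across the boundary of $\Pi_{\mathbf n}$. Both $u$ and $w_{\mathbf n}$ solve linear equations $C\Delta w+Qw=0$, where $Q$ is negative outside a finite set, locally uniformly on $\mathcal S$.

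The weak inequalities pass to limits, and a limit is nonzero because the zero state is isolated. They are then strict by the strong maximum principle. Strict inequalities persist on the finite set under perturbation, and the maximum principle extends them outside it. ∎

**Lemma 4.** *There is $R$ such that, for $(\mu,u)\in\mathcal S^+$ with $\mu\in J$,*
$$u(z')\le\beta,\quad |z|\ge|z'|+R,\quad [z]\ge[z']+R\quad\Longrightarrow\quad u(z)<\eta .$$

*Proof.* Suppose this fails for states with $R\to\infty$. Take $z,z'$ in one sector, where both norms are linear. Then $\eta\le u\le\beta$ on a ball about their midpoint, of radius proportional to $R$. By symmetry this holds on arbitrarily large squares in $x,y>0$.

Centre these squares and pass to a limit. We obtain an equilibrium with values in $[\eta,\beta]$, nonincreasing in $x$ and $y$. Its supremum and infimum are zeros of $f$, so it equals $u_-$.

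Consequently $w_{(1,0)}>0$ solves $C\Delta w+Qw=0$ on arbitrarily large squares with $Q\ge f'(u_-)/2>0$. Pairing with the principal Dirichlet eigenfunction of a large square gives a contradiction. ∎

### 3.3. The sides of a corner

From now on, coordinates are $(\xi,t)$. A *corner* at $\mu\in J$ is an equilibrium $0\le W\le u_+$ on $\Lambda$ such that:

- $W(z')\ge W(z)$ whenever $\max(\xi',t')\le\max(\xi,t)$ and $\xi'+t'\le\xi+t$;
- $W\le\eta$ where $\max(\xi,t)\ge R+1$;
- $W\ge\eta$ at some site.

A corner is symmetric under $\xi\leftrightarrow t$. The monotone limit $\psi(\xi)=\lim_{t\to-\infty}W(\xi,t)$ is nonincreasing, and it is nonconstant because $f(\eta)\ne0$. So it is a front with $D=\gamma C$, and
$$\mu\in P(\gamma C). \tag{2}$$
Monotonicity makes the convergence uniform in $\xi$, and $W<\psi$ by (I). Also $W\to u_+$ as $\max(\xi,t)\to-\infty$, and $W\to0$ as $\max(\xi,t)\to+\infty$.

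We next perturb a side into a strict subsolution. The difficulty is that $\psi$ may be degenerate, to any finite order.

**Lemma 5.** *For every small $\kappa$ there are $t_0$, $k\ge1$, $c>0$ and a function $\rho(t)>0$, which decays more slowly than any exponential as $t\to-\infty$, with the following property. For small $\delta>0$ there is $Y_\delta=O(\delta\omega(\xi))$, vanishing for $t>t_0$ and converging uniformly to a function of $\xi$ as $t\to-\infty$, such that*
$$F(W+Y_\delta)\ge c\,\delta\,(\delta+\rho(t))^{k-1}\omega(\xi)\qquad(t\le t_0-1).$$

*Proof.* Within this proof replace $t$ by $-t$, so that all asymptotic statements refer to $t\to+\infty$. Put $\mathcal L=C\Delta+f'(\psi(\xi))$.

*Step 1: the nondegenerate case.* The positive function $\psi-W$ solves $C\Delta w+Qw=0$, so the quadratic form of $C\Delta+Q$ is nonpositive. Since $Q\to f'(\psi)$ uniformly, $\mathcal L\le0$. Testing with $v(\xi)$ times a slowly varying cutoff in $t$ gives $L\le0$.

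If $L$ is invertible, take $Y_\delta=\delta L^{-1}\omega$ for large $t$. Then $F(W+Y_\delta)\ge\delta\omega/2$ for large $t$ and small $\delta$, and we take $k=1$, $\rho=1$. Otherwise let $e,\psi_s,g,k$ be as in Lemma 1.

*Step 2: a linear estimate.* Let $M$ be the identity if $\gamma=1$, and $Mv(\xi)=v(\xi+1)+v(\xi-1)$ if $\gamma=2$. Let $\nabla^2$ be the second difference in $t$. Let $\langle\cdot,\cdot\rangle_t$ be the inner product over the sites with given $t$. From $Le=0$ we obtain $e\lesssim Me$ and, for bounded $r$,
$$\langle e,\mathcal Lr\rangle_t=C\nabla^2\langle Me,r\rangle_t . \tag{3}$$
The number $c_1=\langle Me,e\rangle_t>0$ is independent of $t$.

We claim that, for bounded $r$,
$$\langle Me,r\rangle_t=0\text{ for all }t\quad\Longrightarrow\quad\|r\|_\infty\lesssim\|\mathcal Lr\|_\infty . \tag{4}$$
Otherwise take $\|r_n\|_\infty=1$ with $\|\mathcal Lr_n\|_\infty\to0$. Since $f'(\psi)$ is negative for large $|\xi|$, the maximum principle keeps the supremum in a fixed strip of bounded $\xi$. After translating in $t$, a limit $r\ne0$ satisfies $\mathcal Lr=0$ and the constraint. The maximum principle also gives $|r|\lesssim e$.

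Thus $\zeta=r/e$ is bounded and satisfies
$$\sum_{z'\sim z}e(z)e(z')\big(\zeta(z')-\zeta(z)\big)=0.$$
Multiply by $\zeta\chi^2$, where $\chi(t)$ is a cutoff of width $n$, and sum. Cauchy–Schwarz gives $\sum ee'\chi^2|\nabla\zeta|^2=O(1/n)$, the sum being over bonds. Hence $\zeta$ is constant, and the constraint makes it zero. This proves (4).

*Step 3: slow decay.* Put $m(t)=\langle Me,\psi-W\rangle_t>0$. Then $m\to0$ and $m(t+2)\le m(t)$. Since $\mathcal L(\psi-W)=O((\psi-W)^2)$, equation (3) gives $\nabla^2m=o(m)$. Every limit of $m(t_n+\cdot)/m(t_n)$ is therefore a positive affine sequence on $\mathbb Z$, hence constant. So $m(t+1)/m(t)\to1$.

For large $t$, the implicit function theorem gives a decomposition
$$W=\psi_{s(t)}+r,\qquad\langle Me,r\rangle_t=0,\qquad s=-(1+o(1))\,m/c_1 .$$
Thus $s<0$, $s\to0$, $s(t+1)/s(t)\to1$, and $|s(t')|\lesssim|s(t)|$ for $t'\ge t$. Put
$$\sigma=\nabla^2s,\qquad d=|s(t+1)-s(t)|+|s(t)-s(t-1)|,\qquad\bar r(t)=\sup_\xi|r(\xi,t)|.$$
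Since $F(\psi_{s(t)})=g(s)\omega+CM\nabla^2\psi_{s(t)}$, expanding $F(W)=0$ gives, uniformly in $\xi$,
$$\mathcal Lr+C\sigma Me+g(s)\omega=O(d^2)+o(|\sigma|+\bar r). \tag{5}$$
Pairing with $e$ and using (3),
$$Cc_1\sigma+g(s)\langle e,\omega\rangle_t=O(d^2)+o(|\sigma|+\bar r). \tag{6}$$

*Step 4: sharp bounds.* Suppose $d^2\lesssim|s|^\ell$ for an integer $2\le\ell\le k$. This holds for $\ell=2$. By (5) and (6),
$$|\sigma|+\sup_\xi|\mathcal Lr|\lesssim|s|^\ell+o(\bar r).$$
Apply (4) to $r$ multiplied by $\mathbf 1_{t\ge t_1}\min(|s|^{-\ell},n)$. This multiplication preserves the constraint. Successive weights have ratio tending to $1$, uniformly in $n$. For large $t_1$, the commutator and the $o(\bar r)$ term can therefore be absorbed on the left. The cutoff at $t_1$ contributes a term bounded independently of $n$. Letting $n\to\infty$ gives $|\sigma|+\bar r\lesssim|s|^\ell$.

Summing second differences now yields $n|s(t+1)-s(t)|\lesssim|s(t)|+n^2|s(t)|^\ell$ for all $n\ge1$. Taking $n\approx|s|^{(1-\ell)/2}$ gives $d^2\lesssim|s|^{\ell+1}$. By induction,
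$$|\sigma|+\bar r\lesssim|s|^k,\qquad d^2\lesssim|s|^{k+1}. \tag{7}$$

By (6) and (7), $\sigma$ eventually has the sign of $-g(s)$. A negative sequence tending to $0$ cannot be eventually convex. Hence $g(s)>0$ for small $s<0$, and
$$g(s-\delta)-g(s)\gtrsim\delta(\delta+|s|)^{k-1}.$$

*Step 5: the perturbation.* For large $t$ take $Y_\delta=\psi_{s(t)-\delta}-\psi_{s(t)}$. The map $s\mapsto\psi_{s-\delta}-\psi_s$ has size $O(\delta)$ in $C^2$, with values in $X$. Subtracting $F(W)=0$, we find
$$F(W+Y_\delta)=\big[g(s-\delta)-g(s)+O\big(\delta(|\sigma|+d^2+\bar r)\big)\big]\,\omega .$$
By (7) the error is negligible for large $t$, uniformly in $\delta$. Take $\rho=|s|$. ∎

### 3.4. Joining four corners

**Proposition 6.** *If a corner exists at $\mu$, then a nonzero, nonnegative, finitely supported subsolution exists at some $\mu'<\mu$.*

*Proof.* We first blunt the corner. Put $W_1(\xi,t)=W(\xi-1,t+1)$, $W_2(\xi,t)=W_1(t,\xi)$ and $V=\max(W_1,W_2)$. Then $V$ is a subsolution, equal to $W_1$ where $t\le\xi$ and to $W_2$ where $t\ge\xi$.

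If $V$ were an equilibrium, (I) would give $W_1\equiv W_2$. But their limits as $t\to-\infty$ are $\psi(\xi-1)$ and $\psi(\xi+1)$. So $F(V)(z_0)>0$ at some site $z_0$.

Choose $\epsilon_0,c_0>0$ so that $f'\le-c_0$ within $2\epsilon_0$ of $0$ and of $u_+$. Take $\kappa$ so small that $4C(\exp\kappa-1)\le c_0/2$. Let $\Gamma=\{\epsilon_0<V<u_+-\epsilon_0\}$. On $\Gamma\cap\{t\le\xi\}$ the coordinate $\xi$ is bounded.

Put $Y_1(\xi,t)=Y_\delta(\xi-1,t+1)$ and $Y_2(\xi,t)=Y_1(t,\xi)$. At sites with $t\le\xi$, Lemma 5 gives, after adjusting $c$ and shifting $\rho$,
$$F(V+Y_1+Y_2)\ge c\,\delta(\delta+\rho(t))^{k-1}\omega(\xi)\,\mathbf 1_{t\le t_0-2}-A\delta\exp(-\kappa|z|),$$
with $A$ independent of $\delta$. The error has two sources. One is the cutoff near $t=t_0$, where $|z|\le|\xi|+O(1)$. The other is $Y_2$, which contributes only where $|z|\le|t|+O(1)$. A symmetric estimate holds for $t\ge\xi$.

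Now set
$$V_1=V+Y_1+Y_2-(2A/c_0)\,\delta\exp(-\kappa|z|).$$
Off $\Gamma$, the last term raises $F$ by at least $A\delta\exp(-\kappa|z|)$, so $F(V_1)\ge0$ there. On $\Gamma$, the slow decay of $\rho$ gives $F(V_1)\gtrsim\delta^k$ outside a finite set $B$ which is independent of $\delta$. Everywhere, $F(V_1)\ge F(V)-O(\delta)$.

To correct the sign on $B$, let $\varphi(z)=\Theta^{-\operatorname{dist}(z,z_0)}$ on a ball of the graph metric about $z_0$ containing $B$, and let $\varphi=0$ elsewhere. Each site of the ball other than $z_0$ has a neighbour where $\varphi$ is $\Theta$ times larger. For large $\Theta$, adding $\theta\varphi$ therefore raises $F$ by at least $\theta\varphi$ at every site except $z_0$. At $z_0$ it lowers $F$ by $O(\theta)$.

Fix $\theta>0$ small, and then $\delta$ small. Then $F(V_1+\theta\varphi)$ is nonnegative everywhere and has a positive lower bound on $\Gamma$. Subtracting a small positive constant raises $F$ uniformly off $\Gamma$. We obtain a bounded function $Z$ such that:

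- $\inf F(Z)>0$;
- $Z<0$ for large $\max(\xi,t)$, and $Z>0$ for very negative $\max(\xi,t)$;
- $Z$ converges uniformly to a function of $\xi$ as $t\to-\infty$, and to a function of $t$ as $\xi\to-\infty$.

For an integer $n$ put $Z_n(\xi,t)=Z(|\xi|-n,|t|-n)$. By the last property, the errors in $F$ along the two reflection lines tend uniformly to zero as $n\to\infty$. Thus $\inf F(Z_n)>0$ for large $n$, and this persists when $\mu$ is lowered slightly. The function $\max(Z_n,0)$ is the required subsolution. ∎

### 3.5. Isolas: proof of Theorem 1

Let $(\mu_0,u_0)$ satisfy the hypotheses, and write $H=H(u_0)$. Apply Lemma 4 at a site with $\xi'=H+1$ and $|t'|\le1$. It gives $u_0<\eta$ for $|z|\ge K:=\lceil H+2R+2\rceil$. Put
$$K'=K-\lceil j+2R+3\rceil\le h(u_0).$$

*The barrier at the corners.* Take a front at $\mu=b'$ depending only on $\xi+t$, and at most $\eta$ for $\xi+t\ge0$. Let $q$ be its translate by $(K',K')$, and define
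$$\Phi(u)=\sup\{u(z)-\max(q(z),\eta):\ q(z)\le\beta(b')\}.$$
Then $\Phi(u_0)\ge\frac12-\eta>0$. If $\Phi(u)\ge0$, the supremum is attained at a site where
$$u\ge\eta,\qquad \xi+t\ge2(K-j'), \tag{8}$$
and $j'$ depends only on $C$, $J$ and $j$.

*The barrier at the sides.* Consider corners with $W\ge\eta$ somewhere in the finite set
$$\Omega=\{\max(\xi,t)\le R+1,\ \xi+t\ge-2j'\}.$$
Their parameters form a compact subset of $P(\gamma C)$, by pointwise compactness and (2). If it is empty, the limiting argument below shows that no $u_0$ with large $H$ exists. Otherwise let $\mu_1$ be its minimum.

Proposition 6 provides $a\in J$ with $a<\mu_1$, and a nonzero finitely supported subsolution $p\ge0$ at $a$. At its maximum $f(p)\ge0$, so $\max p\ge u_->\eta$. Translate $p$ so that $\{p>\eta\}$ has its largest $\xi$ in $[K,K+1)$ and lies in $|t|\le T-1$, with $T$ independent of $K$. Then $u_0\not\ge p$.

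Suppose $(\mu,u)\in\mathcal S^+$ has $\mu\in J$, $\mu\ge a$ and $u\not\ge p$. By (II), $u\le\beta$ at some site of $\{p>\eta\}$. For large $K$, Lemma 4 then gives
$$u(z)<\eta\quad\text{if }|z|\ge K+R+1\text{ and }[z]\ge\tfrac12(K+T)+R. \tag{9}$$
The state $u_0$ also satisfies (9).

**Claim.** *For large $K$, every $(\mu,u)\in\mathcal S^+$ with $\mu\in J$, $\Phi(u)\ge0$ and (9) satisfies $a<\mu<b+\epsilon$ and $\Phi(u)>0$.*

Take a sequence of such states with $K\to\infty$, and move $(K,K)$ to the origin. By (8) and (9), the site attaining $\Phi$ eventually lies in $\Omega$. A subsequence therefore converges to a corner $W$ of the class above. Its parameter lies in $[\mu_1,b]$, which proves the bounds on $\mu$.

Suppose that $\Phi=0$ along the subsequence. In the shifted coordinates $q$ is fixed, since $K-K'$ is fixed. We have $W\le\max(q,\eta)$ wherever $q\le\beta(b')$, with equality at one site. Because $b\le b'$, the corner is a subsolution at $b'$. Hence $W\le q$ by (II), and then $W\equiv q$ by (I). This is impossible, because $q>\eta$ at some sites with arbitrarily large $\xi$. The claim follows.

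*The trap.* Put
$$\mathcal T=\{(\mu,u)\in\mathcal S^+:\ a<\mu<b+\epsilon,\ \Phi(u)>0,\ u\not\ge p\}.$$
This set contains $(\mu_0,u_0)$ by the claim, and is open in $\mathcal S$ by Lemma 3.

By (9), its states satisfy $u<\eta$ for $|z|\ge K+T+2R$. The maximum principle gives uniform exponential decay beyond that radius, so $\mathcal T$ is relatively compact in $\mathcal S$.

A limit point $(\mu,u)$ lies in $\mathcal S^+$ and has $\Phi(u)\ge0$. It also has $u\le\beta$ somewhere in the finite set $\{p>\eta\}$, so it satisfies (9). The claim gives $a<\mu<b+\epsilon$ and $\Phi(u)>0$. Finally, if $u\ge p$, then $u>p$ on the finite support of $p$ by (I). The approximating states would then lie above $p$, which they do not.

Thus $\mathcal T$ is compact and open in $\mathcal S$. The component of $(\mu_0,u_0)$ is a closed subset of $\mathcal T$, so it is an isola. ∎

### 3.6. Stable states: proof of Theorem 2

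*Construction.* By Lemma 2 we can take $\mu'\in(-3/4,\min(b,-1/2))$, as close to $-3/4$ as we wish. At $\mu'$, the state $u_+$ has negative energy per site. Minimise the energy over nonnegative functions supported in a large square. The minimum is negative, since area dominates perimeter. The minimiser $p_0$ is a nonzero finitely supported subsolution, with $\max p_0\ge u_-(\mu')>\frac12$.

Let $\psi$ be a front with $D=\gamma C$ at $\mu=b$. For $\mu\in(\mu',b)$, the function $\psi(|z|-n)$ is a minimum of four supersolutions, and hence a supersolution. Starting from it, iterate $u\mapsto u+\tau F(u)$ with small $\tau>0$.

This map preserves order. It also preserves $w_{\mathbf n}\ge0$ on $\Pi_{\mathbf n}$, because the induced linear update has nonnegative coefficients. The iterates decrease to a symmetric decreasing equilibrium $u^n(\mu)\in\ell^1$, which dominates every subsolution below $\psi(|z|-n)$. In particular, $u^n(\mu)$ is nondecreasing in $\mu$.

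Since $p_0\le u_+(\mu')<u_+(b)$, a translate of $p_0$ fits below $\psi(|z|-n)$ within bounded distance of $(n,n)$. Hence
$$n-O(1)\le h(u^n)\le H(u^n)\le n+O(1),$$
uniformly in $\mu$. By Theorem 1, $u^n(\mu)$ lies on an isola for all large $n$.

By (8) and (9), every state in the corresponding trap has
$$K-j'\le\max\{|z|:u(z)\ge\eta\}<K+T+2R,$$
where $K=n+O(1)$. Taking $n$ in a sufficiently sparse arithmetic progression gives disjoint traps, and the stated count.

*Stability.* For almost every $\mu$, all the monotone functions $\sum_z u^n(\mu)$ have finite derivatives. At such a point the difference quotients of $u^n$ are nonnegative and bounded in $\ell^1$. A pointwise limit $v\ge0$ satisfies $F'(u^n)v=-u^n$.

The essential spectrum of $F'(u^n)$ is negative. If the top of its spectrum were $\lambda\ge0$, there would be a positive eigenfunction $\phi$, and
$$\lambda\langle\phi,v\rangle=-\langle\phi,u^n\rangle<0,$$
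a contradiction. So $u^n(\mu)$ is linearly stable. Letting $\mu'\downarrow-3/4$ along a sequence covers almost all of $(-3/4,b)$.

*Closed curves.* We use the analytic global implicit function theorem ([13, Ch. 9]; see also [14]). For a real-analytic equation whose linearisation is Fredholm of index zero, the branch through a nondegenerate solution extends to a curve which either closes up or leaves every compact set of solutions. These hypotheses hold on $\mathcal S$. The second alternative is excluded because the isola is compact.

*Periodic grids.* Identify a symmetric periodic state with its restriction to the centred fundamental square, extended by zero. Equilibria in a small closed sup-norm neighbourhood of $\mathcal T$ decay at a uniform exponential rate, independently of the grid size. Since $\mathcal T$ is compact and open in $\mathcal S$, we can choose this neighbourhood to contain no other point of $\mathcal S$.

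For large grids, no periodic equilibrium lies on its boundary, since a limit of such equilibria would be a point of $\mathcal S$ on that boundary. The periodic equilibria inside it therefore form a compact union of components. The stable state persists among them by the implicit function theorem. Apply this to any finite number of disjoint traps. ∎

## 4. Summary

We have shown that (1) has infinitely many isolas of stable, square-symmetric single patches at every coupling strength, for both site-centred and bond-centred states. However isolas may join the snake as $C$ varies, infinitely many remain detached from it. Theorem 1 also restricts the snake itself. On any unbounded branch in $\mathcal S^+$, with $\mu$ in a compact subinterval of $(-1,0)$, we must have $H-h\to\infty$ as $H\to\infty$.

The results concern branches within the symmetric class, from which asymmetric branches may still bifurcate. We have not determined $\gamma$ as a function of $C$ or estimated $H_0$. Nor do we treat the attachment events or the one-dimensional boundary effects described in [1].

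The importance of axis and diagonal fronts was pointed out in [1]. Barrier arguments for lattice pinning go back to Keener [15], and isolas generated by two interacting parts of a pattern are familiar for multi-pulses [4,16]. Hoffman and Mallet-Paret [17] studied planar equilibria approaching a degenerate front under a generic condition. Lemma 5 avoids such a condition by using Ushiki's theorem. The new ingredients are Proposition 6 and the mutual trapping of sides and corners in Section 3.5.
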